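# Optimal error bounds for the rotation of Core Collapse supernovae with unknown distance and orientation

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we determine how accurately the rotation parameter $\beta$ of a core-collapse supernova can be measured with the three-Gaussian model of its core-bounce gravitational wave. Earlier bounds for this model are Cramér–Rao bounds with asymptotic corrections, and they take the distance and orientation as known. We cover all methods and every signal-to-noise ratio $\rho$. The amplitude, equation of state parameter, arrival time and width may all be unknown, and the waveform may have a relative error $\varepsilon$. If the amplitude is known within a factor $\kappa$, the least expected length of a confidence set for $\beta$ is, up to constant factors,

$$\min\Big\{1,\ \delta+\min\Big[\ln\kappa,\ \frac{\delta}{|\beta-\beta_*|+\sqrt\delta}\Big]\Big\},\qquad \delta=\frac1\rho+\varepsilon,\quad \beta_*=0.0381 .$$

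One explicit procedure with guaranteed coverage attains this law. For loud signals without waveform error, its expected length at 95% confidence is within 19% of the best possible.

The template family folds onto itself at $\beta_*$. When the inclination is unknown, no estimator has a worst-case root mean square error below $0.025$ in any detector, and this limit is sharp. We also show that a fitting factor of 94–95% does not by itself constrain $\beta$.

## 1 Introduction

The LIGO, Virgo and KAGRA detectors now observe compact binary mergers routinely [1], and a Galactic core-collapse supernova is among the sources they have yet to see. Most of the supernova signal is stochastic. The bounce of a rapidly rotating core is an exception. It produces three reproducible peaks, whose heights are governed by the ratio $\beta=T/|V|$ of rotational to gravitational energy [2, 3].

Villegas et al. [4] fitted these peaks by Gaussians with amplitudes quadratic in $\beta$. They computed the Cramér–Rao lower bound (CRLB) with its second-order correction [5], and concluded that $\beta$ decouples from the arrival time and the equation of state parameter. Moreno et al. [6] tested the model on the catalog of Abylkairov et al. [7]. They found a mean fitting factor ($FF$) of 94–95% and, with $\beta$ as the only unknown in the bound, relative errors of order $10^{-2}$. They left joint estimation and the effect of waveform error open. Avila et al. [8] freed the Gaussian width and performed Bayesian inference in real noise, at fixed distance and optimal orientation.

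The observed strain, however, is proportional to $\sin^2\iota/D$, where $\iota$ is the inclination and $D$ the distance. For this reason Pastor-Marcos et al. [9] estimate a combination of amplitude and inclination. Akhmetali et al. [10, 11] train regression models on randomly oriented sources, using the ring-down as well as the bounce, and measure the accuracy empirically. To our knowledge, no earlier work on the bounce signal gives a limit valid for every method when the amplitude is uncertain, or an error bar with guaranteed coverage. We give both, and prove that they match.

Our statistical tools are classical. The lower bounds use the identity of Pratt and Ghosh [12, 13], which Armstrong and Kolesár [14] applied to Gaussian models with bounded bias. Our confidence set combines Neyman's efficient score [15] with a preliminary test in the spirit of Berger and Boos [16]. Square-root rates at a singular Fisher matrix are known in general [17, 18], and Vallisneri [19] discusses the failures of that matrix for gravitational waves. What is new is the degeneracy of the bounce model and the resulting optimal errors.

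In Sec. 2 we define the error measure and derive the general bounds. Sec. 3 describes the model and its geometry. Sec. 4 contains the results, with the main one in Theorem 2. Sec. 5 discusses their scope.

## 2 Error estimation beyond the Cramér–Rao lower bound theorem

The CRLB is local and concerns unbiased estimators, so it cannot detect two distant parameter values with the same waveform. We therefore measure the error through confidence sets.

Each admissible signal, as specified in Sec. 3, carries a rotation $\beta\in B=[0.02,0.14]$. Fix $0<p<1/2$. A data-dependent set $\mathcal C\subset B$ is *valid* if it contains the true $\beta$ with probability at least $1-p$ for every admissible signal. It may have several components, and $|\mathcal C|$ denotes their total length. The optimal error at a signal $s$ is

$$L(s)=\inf_{\mathcal C\ \mathrm{valid}}\mathrm E_s|\mathcal C| .\tag{1}$$

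The infimum includes procedures tailored to $s$, so a lower bound on $L$ applies to every valid method. We write $\Phi$ for the standard normal distribution function and $z_p=\Phi^{-1}(1-p)$.

### 2.1 Additive noise in gravitational wave signals

The data are $x=s+n$, where $n$ is stationary Gaussian noise with power spectral density $S_h$. The inner product is

$$\langle v,w\rangle=4\,\mathrm{Re}\int_0^\infty\frac{\hat v(f)\,\hat w(f)^*}{S_h(f)}\,df .\tag{2}$$

The variables $\langle n,v\rangle$ are centred Gaussians with covariance (2). We assume only that $1/S_h$ is bounded and is positive on a set of positive measure. It may vanish outside the analysis band. A network with known sky position and polarization angle reduces to this case, with $1/S_h=\sum_jF_{+,j}^2/S_j$.

**Lemma 1.** *Let $s$ have rotation $\beta$, and let $d(\tilde\beta)$ be its distance from the admissible signals with rotation $\tilde\beta$. Then*

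$$L(s)\ge\int_B\Phi\big(z_p-d(\tilde\beta)\big)\,d\tilde\beta .\tag{3}$$

*If $\tilde s$ has rotation $\tilde\beta$ and $\|s-\tilde s\|=d$, then every estimator has root mean square (RMS) error at least $\frac12|\beta-\tilde\beta|e^{-d^2/8}$ at $s$ or at $\tilde s$.*

*Proof.* Rejecting when $\tilde\beta\notin\mathcal C$ is a level-$p$ test of $\tilde s$. By the Neyman–Pearson lemma, its power against $s$ is at most $\Phi(\|s-\tilde s\|-z_p)$. Fubini's theorem gives $\mathrm E_s|\mathcal C|=\int_B\mathrm P_s(\tilde\beta\in\mathcal C)\,d\tilde\beta$, and (3) follows.

Now let $f,\tilde f$ be the densities of the data under $s,\tilde s$. Pointwise minimization and the Cauchy–Schwarz inequality bound the sum of the two mean square errors below by

$$(\beta-\tilde\beta)^2\int\frac{f\tilde f}{f+\tilde f}\ \ge\ \frac{(\beta-\tilde\beta)^2}{2}\Big(\int\sqrt{f\tilde f}\Big)^2=\frac{(\beta-\tilde\beta)^2}{2}e^{-d^2/4}.\qquad\square$$

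For the upper bounds we need a measure of residuals. Let $\gamma_t$ be the unit-norm Gaussian pulse of width $0.2$ ms centred at $t$, and let $\mathcal T$ be a fixed time window of positive length. Put

$$\|w\|_*=\sup_{t\in\mathcal T}|\langle w,\gamma_t\rangle|\le\|w\|,\qquad N=\|n\|_* .\tag{4}$$

By Rice's formula [20], the unit-variance process $\langle n,\gamma_t\rangle$ upcrosses a level $m$ at the mean rate $(\bar\omega/2\pi)e^{-m^2/2}$, where $\bar\omega=\|\partial_t\gamma_t\|$. Hence

$$\mathrm P(N>m)\le2\Phi(-m)+\frac{|\mathcal T|\bar\omega}{\pi}e^{-m^2/2},\tag{5}$$

and in particular $\mathrm EN<\infty$.

On finite sums of Gaussians multiplied by polynomials, $\|\cdot\|_*$ is a norm. Indeed, $t\mapsto\langle w,\gamma_t\rangle$ is entire, so it vanishes everywhere if it vanishes on $\mathcal T$. Then $\hat w=0$ almost everywhere on the set where $1/S_h>0$. Since $\hat w$ is entire, $w=0$.

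## 3 Core bounce analytical model

With the amplitude factor $A=F_+\sin^2\iota/D$ made explicit, the template of Refs. [4, 6] is

$$H(\theta)=A\,[h_1g_1+h_2g_2+h_3g_3],\qquad g_j(t)=\exp\Big[-\frac{(t-\tau-(j-1)\Delta)^2}{2\eta^2}\Big].\tag{6}$$

Here $\theta=(\beta,A,\alpha,\tau,\eta)$ and $\Delta=0.5$ ms. The peak heights, in centimetres, are

$$\begin{aligned}h_1&=a(\beta)=-13.2+2890\beta-13100\beta^2,\\-h_2&=b(\beta)=1.03+5520\beta-9430\beta^2,\\h_3&=17.2+\alpha(\beta/0.06)^2 .\end{aligned}\tag{7}$$

The functions $a$, $b$, $b'$ and $h_3$ are positive on $B$.

The admissible parameters are $\beta\in B$, $\alpha\in[30,380]$ as in Ref. [4], and $A>0$ with $A_0/\kappa\le A\le A_0$. The factor $\kappa\in[1,\infty]$ describes what is known about the distance and orientation. Earlier bounds correspond to $\kappa=1$. The arrival time $\tau$ and width $\eta>0$ lie in fixed compact intervals, which reduce to points when these parameters are known.

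We write $\rho=\|H(\theta)\|$ and $L(\theta)=L(H(\theta))$. The admissible signals with parameters $\theta$ are $H(\theta)+w$ with $\|w\|\le\varepsilon\rho$, where $w$ is an arbitrary waveform error. A tilde marks a second parameter point.

In the variables $U=Ab$, $r=a/b$ and $q=h_3/b$, the template becomes

$$H=U\,(r g_1-g_2+q g_3).\tag{8}$$

Changes of $A$ and $\alpha$ absorb changes of $U$ and $q$. Only the ratio $r(\beta)$ is then left to carry the rotation. Expanding the products gives

$$a(\beta)b(\tilde\beta)-a(\tilde\beta)b(\beta)=(\beta-\tilde\beta)\,[K_0-K_1(\beta+\tilde\beta)-K_2\beta\tilde\beta],$$

with $K_0=75840.7$, $K_1=137969$ and $K_2=45059300$. Therefore

$$r(\beta)-r(\tilde\beta)=\frac{K_1+K_2\beta}{b(\beta)b(\tilde\beta)}\,(\beta-\tilde\beta)(\beta^\sharp-\tilde\beta),\qquad \beta^\sharp=\frac{K_0-K_1\beta}{K_1+K_2\beta},\tag{9}$$

$$r'(\beta)=\frac{W(\beta)}{b(\beta)^2},\qquad W(\beta)=K_0-2K_1\beta-K_2\beta^2 .\tag{10}$$

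We call $\beta^\sharp$ the *twin* of $\beta$. The twin map is a decreasing involution of $[0.02,0.07033]$. Its fixed point is the simple zero $\beta_*=0.03808$ of $W$, which we call the *fold*. Since $\beta^\sharp-\beta=W/(K_1+K_2\beta)$, the quantities $|\beta^\sharp-\beta|$ and $|\beta-\beta_*|$ agree on $B$ up to constant factors. The ratio $r$ rises from $0.3656$ at $\beta=0.02$ to $0.3941$ at the fold, and then falls to $0.2286$ at $\beta=0.14$.

The range of $\alpha$ does not separate the twins, because

$$\text{for every }\beta\in B,\text{ each }q\in[\tfrac13,\tfrac12]\text{ is produced by some }\alpha\in(30,380).\tag{11}$$

To check this, note that $h_3(30,\beta)-b/3$ is convex and is below $-15$ at both ends of $B$. Also, $h_3(380,\beta)-b/2$ increases on $B$ and exceeds $5$ at $\beta=0.02$.

The next lemma shows that unknown timing creates no further degeneracy. From now on, $c$ and $C$ denote positive constants that may change from line to line. We write $\asymp$ for equality up to such constants.

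**Lemma 2.** *The functions $g_1,g_2,g_3,\partial_\tau H,\partial_\eta H$ are linearly independent. For arbitrary positive amplitudes, $\rho\asymp U$ and*

$$|U-\tilde U|+U\big(|r-\tilde r|+|q-\tilde q|+|\tau-\tilde\tau|+|\eta-\tilde\eta|\big)\le C\,\|H-\tilde H\|_* .\tag{12}$$

*Proof.* In terms of the angular frequency $\omega$,

$$\hat H=\sqrt{2\pi}\,\eta\,e^{-\eta^2\omega^2/2-i\omega\tau}P(e^{-i\omega\Delta}),\qquad P(X)=U(r-X+qX^2).$$

The decay of $\hat H$ determines $\eta$. The remaining exponential sum has three nonzero terms, so it determines $\tau,U,r,q$. Thus $\zeta=(U,r,q,\tau,\eta)\mapsto H$ is injective for $U>0$.

A linear relation among the five functions takes the form

$$Q(e^{-i\omega\Delta})+[-iv_\tau\omega+v_\eta(\eta^{-1}-\eta\omega^2)]\,P(e^{-i\omega\Delta})=0,$$

where $Q$ is a polynomial of degree at most two. Choose $\omega_0$ with $P(e^{-i\omega_0\Delta})\ne0$, and let $\omega=\omega_0+2\pi j/\Delta$ with integer $j\to\infty$. This forces $v_\tau=v_\eta=0$, and then $Q=0$. Hence the five functions are independent, and the derivative $D_\zeta H$ is injective. The ratio $\rho/U$ is positive and continuous on a compact set, so $\rho\asymp U$.

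By homogeneity, it suffices to prove $|\zeta-\tilde\zeta|\le C\|H-\tilde H\|_*$ when $\max(U,\tilde U)=1$. If this fails, there is a convergent sequence of pairs with $\|H-\tilde H\|_*/|\zeta-\tilde\zeta|\to0$. The two limiting waveforms are equal and nonzero, so the limiting parameters coincide. Along a subsequence, $(H-\tilde H)/|\zeta-\tilde\zeta|$ then converges to $D_\zeta H\,v$ for a unit vector $v$. This gives $\|D_\zeta H\,v\|_*=0$, a contradiction. $\square$

## 4 Results for estimating the rotational parameter

### 4.1 The degeneracy and the error floor

Let $g_1^\perp$ be the part of $g_1$ orthogonal to $H$, to $g_3$, and to the derivatives of $H$ in the unknown timing parameters. It is nonzero by Lemma 2. Define

$$\sigma_r=\frac1{U\|g_1^\perp\|},\qquad \rho_b=U\|g_1\| .$$

All $g_j$ have the same norm, so $\rho_b$ is the signal-to-noise ratio of the central peak alone.

**Theorem 1.** *Let $\kappa>1$ and $\varepsilon=0$. The following hold for every noise spectrum.*

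*(a) Two templates coincide exactly when they have the same $U,q,\tau,\eta$ and $\tilde\beta\in\{\beta,\beta^\sharp\}$.*

*(b) The CRLB on the standard deviation of $\beta$ is*

$$\sigma_\beta=\frac{\sigma_r}{|r'(\beta)|}\ge\frac{b(\beta)^2}{|W(\beta)|\,\rho_b}.\tag{13}$$

*It is infinite at the fold.*

*(c) For finite $\kappa$, the least worst-case RMS error over all estimators is at least*

$$R(\kappa)=\tfrac12\max\{\beta^\sharp-\beta:\ 0.02\le\beta\le\beta_*,\ b(\beta^\sharp)\le\kappa\,b(\beta)\}\tag{14}$$

*for every $A_0$, and it tends to $R(\kappa)$ as $A_0\to\infty$.*

*Proof.* Part (a) follows from (9) and (12).

For (b), $1/\sigma_\beta$ is the norm of the part of $\partial_\beta H$ orthogonal to the other derivatives. Those in $A$ and $\alpha$ span $H$ and $g_3$. By (8), $\partial_\beta H$ equals $Ur'g_1$ plus a combination of $H$ and $g_3$. Together with $\|g_1^\perp\|\le\|g_1\|$, this gives (13).

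For (c), take the maximizing pair in (14), with amplitudes $A_0$ and $A_0b(\beta)/b(\beta^\sharp)$ and with $q=1/3$. Both points are admissible by (11), and their waveforms coincide. Lemma 1 with $d=0$ gives the lower bound.

For the limit, choose a threshold $M\to\infty$ with $M/A_0\to0$. Collect the rotations of all admissible templates with $\|x-\tilde H\|_*\le M$. Estimate $\beta$ by the midpoint of their range, or by $0.08$ if there are none. When $N\le M$, the true $\beta$ is collected, and any two collected templates are within $2M=o(A_0)$ of each other. The rescaled templates $\tilde H/A_0$ form a fixed compact family. By (a), the collected rotations therefore span at most $2R(\kappa)+o(1)$. Since $\mathrm P(N>M)\to0$ and the error is bounded, the claim follows. $\square$

We have $b(0.07033)/b(0.02)=3.18$, so $R(\kappa)=0.0252$ for all $\kappa\ge3.19$. This holds even at a known distance, as soon as inclinations from $34^\circ$ to $90^\circ$ are allowed. As $\kappa\to1$,

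$$R(\kappa)\sim\frac{b(\beta_*)}{2b'(\beta_*)}\ln\kappa=0.0206\ln\kappa .$$

A uniform accuracy of 1% near $\beta_*$ thus requires the amplitude to be known within a range of about 2%.

### 4.2 The optimal error at every signal-to-noise ratio

A confidence set can still be short, because it can keep both twins. We construct one as follows.

For $\kappa>1$, let $e(\theta)=g_1^\perp/\|g_1^\perp\|$. For $\kappa=1$, let $e(\theta)$ be the unit vector along the part of $\partial_\beta H$ orthogonal to $g_3$ and to the derivatives in the unknown timing parameters. This part is nonzero by Lemma 2, since $b'>0$.

Split $p=p_1+p_2$ into two positive terms. Put $z=z_{p_1/2}$, and use (5) to choose $m$ with $\mathrm P(N>m)\le p_2$. For example, $m=4.5$ serves for $p_2=0.001$ with a 20 ms window in flat noise. Accept an admissible point $\tilde\theta$ if

$$\|x-\tilde H\|_*\le m+\varepsilon\|\tilde H\|\qquad\text{and}\qquad|\langle x-\tilde H,e(\tilde\theta)\rangle|\le z+\varepsilon\|\tilde H\| .\tag{15}$$

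Let $\mathcal C_0$ be the set of rotations of the accepted points.

**Theorem 2.** *The set $\mathcal C_0$ is valid. Let $J$ be a compact subset of the interior of $B\times[30,380]$. For all $A_0$, all $\kappa\in[1,\infty]$, all $\varepsilon\ge0$ and all admissible $\theta$ with $(\beta,\alpha)\in J$,*

$$c\,\Lambda\le L(\theta)\le\mathrm E_\theta|\mathcal C_0|\le C\,\Lambda,\tag{16}$$

*where*

$$\Lambda=\min\Big\{1,\ \delta+\min\Big[\ln\kappa,\ \frac{\delta}{|\beta-\beta_*|+\sqrt\delta}\Big]\Big\},\qquad\delta=\frac1\rho+\varepsilon .\tag{17}$$

*The constants depend only on $J$, $p_1$, $p_2$, $m$, $\mathcal T$, the timing ranges and the shape of $S_h$. The upper bound holds for every admissible signal, including waveform error and parameters outside $J$. Moreover, every estimator has RMS error at least $c\Lambda$ at some admissible signal within unit distance of $H(\theta)$.*

*Proof. Validity.* At the true parameters, $x-H=n+w$. The first condition in (15) can fail only if $N>m$, and the second only if $|\langle n,e(\theta)\rangle|>z$. These events have total probability at most $p$.

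*Upper bound.* Since $|\mathcal C_0|\le0.12$, we may assume that $\varepsilon$ is below any fixed constant. An accepted point satisfies

$$\|H-\tilde H\|_*\le N+m+\varepsilon\rho+\varepsilon\|\tilde H\| .$$

Lemma 2 gives $\|\tilde H\|\le C(\rho+\|H-\tilde H\|_*)$. For small $\varepsilon$ we can move the last term to the left, and obtain $\|H-\tilde H\|_*\le C(1+N)\rho\delta$. By (12),

$$|\tilde U/U-1|+|\tilde r-r|\le\delta_N:=C(1+N)\delta,\tag{18}$$

where we take $C\ge1$.

Each term in (18) restricts $\tilde\beta$. First, $b(\tilde\beta)/b(\beta)=(\tilde U/U)(A/\tilde A)$, and $b'/b$ is bounded below on $B$. Hence $|\tilde\beta-\beta|\le C(\delta_N+\ln\kappa)$ when $\delta_N\le1/2$. The same bound is trivial when $\delta_N>1/2$.

Second, (9) gives $|\tilde\beta-\beta||\tilde\beta-\beta^\sharp|\le C\delta_N$. For $\nu>0$, the set $\{u:|u^2-u_0^2|\le\nu\}$ has length

$$2\Big(\sqrt{u_0^2+\nu}-\sqrt{(u_0^2-\nu)_+}\Big)\le\frac{4\nu}{\sqrt{u_0^2+\nu}} .$$

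Taking $u_0=|\beta-\beta^\sharp|/2$ gives $|\mathcal C_0|\le C\delta_N/(|\beta-\beta_*|+\sqrt{\delta_N})$. Because $\delta_N\ge\delta$, these restrictions combine into

$$|\mathcal C_0|\le C(1+N)\Lambda .\tag{19}$$

Taking expectations proves the upper bound.

*Lower bound.* Put $\delta_1=\min(\delta,1)$. Suppose that an admissible template satisfies

$$\|\tilde H-H\|\le\tfrac12\rho\,\delta_1 .\tag{20}$$

Then $\|\tilde H\|\ge\rho/2$, so the admissible signals around $\tilde H$ fill a ball of radius at least $\varepsilon\rho/2$. Since $\rho\delta=1+\varepsilon\rho$, it follows that $d(\tilde\beta)\le1/2$. We now give two ways to achieve (20).

In the first, we change only $\beta$. Since $\|\partial_\beta H\|\le C\rho$, (20) holds for $|\tilde\beta-\beta|\le c\delta_1$.

In the second, we change $\beta$ and adjust $A$ and $\alpha$ to keep $U$ and $q$ fixed. At least one of $A_0/A$ and $\kappa A/A_0$ is at least $\sqrt\kappa$, and $(\beta,\alpha)\in J$. On one side of $\beta$, the adjusted point is therefore admissible whenever $|\tilde\beta-\beta|\le c\min(1,\ln\kappa)$. By (8) and (9),

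$$\|\tilde H-H\|=\rho_b|\tilde r-r|\le C\rho\,|\tilde\beta-\beta|\,\big(|\tilde\beta-\beta|+|\beta-\beta_*|\big).\tag{21}$$

Thus (20) holds if, in addition, $|\tilde\beta-\beta|\le c\delta_1/(|\beta-\beta_*|+\sqrt{\delta_1})$.

One of these two constructions gives an interval of length $c\Lambda$, with $\beta$ as an endpoint, on which $d\le1/2$. Lemma 1 yields both lower bounds. $\square$

For known amplitude, (17) reduces to the familiar order $1/\rho+\varepsilon$. For poorly known amplitude, the error grows as $\delta/|\beta-\beta_*|$ on approaching the fold and saturates at $\sqrt\delta$. There, a tenfold gain in sensitivity improves the measurement only by a factor of about three. Waveform error enters there as $\sqrt\varepsilon$.

### 4.3 The constants for loud signals

Let $\varepsilon=0$, and let $A_0\to\infty$ with $\kappa,\beta,\alpha,\tau,\eta$ and $A/A_0$ fixed. Denote by $\theta_i$ the one or two admissible points with waveform $H(\theta)$. Assume that every unknown parameter is interior to its range at these points.

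If $\kappa>1$ and $\beta=\beta_*$, put $k=2$ and $\ell=\sqrt{2\sigma_r/|r''(\beta_*)|}$. Otherwise put $k=1$ and $\ell=\sum_i\sigma_\beta(\theta_i)$, where each CRLB includes all the unknown parameters. Define

$$I_k^-=\int_{\mathbb R}\Phi(z_p-|u|^k)\,du,\qquad I_k^+=\int_{\mathbb R}\big[\Phi(z-|u|^k)-\Phi(-z-|u|^k)\big]du .\tag{22}$$

**Theorem 3.** *(a) In this limit,*

$$I_k^-\le\liminf\frac{L(\theta)}{\ell}\le\limsup\frac{\mathrm E_\theta|\mathcal C_0|}{\ell}\le I_k^+ .\tag{23}$$

*(b) For $k=1$ we have $I_1^+=2z$, and the upper bound is uniform over the templates within any fixed distance $M$ of $H(\theta)$. For any valid procedure, the largest expected length over these templates is at least $(2z_{p/2}-o(1))\ell$, as $A_0\to\infty$ and then $M\to\infty$.*

*Proof.* Use the coordinates $\xi=(r,\ln(U/A_0),q,\tau,\eta)$ if $\kappa>1$, and $\xi=(\beta,\alpha,\tau,\eta)$ if $\kappa=1$, omitting known parameters. Call the first coordinate $y$. Then $H/A_0$ is a fixed smooth function of $\xi$ with independent derivatives.

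The part of $\partial_yH$ orthogonal to the other derivatives is $e/\sigma_y$, where $\sigma_y\propto1/A_0$. Thus $D_\xi H\,v=e/\sigma_y$ for a fixed vector $v$ with first component one.

Put $\lambda(\tilde\beta)=[y(\tilde\beta)-y(\beta)]/\sigma_y$. For $k=1$, substitute $\tilde\beta=\beta_i+\sigma_\beta(\theta_i)u$, so that $\lambda\to\pm u$. For $k=2$, substitute $\tilde\beta=\beta_*+\ell u$, so that $\lambda\to-u^2$.

*Lower bound in (a).* For bounded $u$, take the point with rotation $\tilde\beta$ and coordinates $\xi+\sigma_y\lambda v$. It is admissible for large $A_0$, by the interior assumption. Taylor's theorem gives

$$\tilde H=H+\lambda e+O(1/A_0).\tag{24}$$

Hence $\limsup d(\tilde\beta)\le|u|^k$. Equation (3) and Fatou's lemma give the constant $I_k^-$.

*Upper bound in (a).* Fix the noise realization, and put $Z=\langle n,e(\theta)\rangle$. By (12) and the first condition in (15), all accepted points satisfy $\tilde\xi-\xi=O(1/A_0)$. By compactness, their rotations approach the values $\beta_i$. The Gaussian field $\langle n,e(\tilde\theta)\rangle$ is continuous, because $e$ is smooth in $\tilde\xi$. Expanding $H$ about $\tilde\xi$ gives, uniformly over the accepted points,

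$$\langle x-\tilde H,e(\tilde\theta)\rangle=Z-\lambda(\tilde\beta)+o(1).$$

The second condition in (15) therefore forces $|Z-\lambda|\le z+o(1)$. Consequently, $\limsup|\mathcal C_0|/\ell$ is at most $2z$ for $k=1$. For $k=2$, it is at most the length of $\{u:|Z+u^2|\le z\}$. In both cases the expectation of this bound is $I_k^+$. Since $\ell\asymp\Lambda$, (19) supplies an integrable majorant, and the reverse Fatou lemma applies.

*Part (b).* Moving the true template by a bounded distance shifts $Z$ by a bounded amount. The length $2z$ is unaffected, which gives the uniformity.

For the converse, average over the templates (24), with $\lambda$ uniform on $[-M,M]$. Up to a vanishing error in total variation, the signal is $H+\lambda e$, and $X=\langle x-H,e\rangle$ is a sufficient statistic. The averaged density of $X$ is at least $[1-2\Phi(-\sqrt M)]/(2M)$ on $|X|\le M-\sqrt M$.

Fix $\tilde\beta$ on either branch with $|\lambda(\tilde\beta)|\le M-2\sqrt M$, and let $\psi(X)=\mathrm P(\tilde\beta\in\mathcal C\mid X)$. Validity implies that $\psi$ has mean at least $1-p-o(1)$ under the unit normal law centred at $\lambda(\tilde\beta)$. The central interval is the shortest set of given normal probability. Hence the integral of $\psi$ over $|X-\lambda(\tilde\beta)|\le\sqrt M$ is at least $2z_{p/2}-o(1)$.

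The averaged probability of covering $\tilde\beta$ is thus at least $(2z_{p/2}-o(1))/(2M)$. These values of $\tilde\beta$ fill a set of length $(2M-4\sqrt M)\ell\,(1+o(1))$. Integrating over them proves (b). $\square$

For $p=0.05$ and $p_2=0.001$, the constants are $I_1^-=3.33$ and $I_1^+=3.94$ away from the fold. At the fold they are $I_2^-\approx2.4$ and $I_2^+\approx2.7$. So $\mathcal C_0$ is asymptotically within 19% of any valid procedure, even one tailored to the true source. Away from the fold, part (b) identifies $2z_{p/2}$ as the exact locally minimax constant, which $\mathcal C_0$ approaches as $p_2\to0$.

### 4.4 Exact results for known timing

Let $\tau$ and $\eta$ be known, as in the bounds of Ref. [6], and let $\varepsilon=0$. Put $G_{jl}=\langle g_j,g_l\rangle$ and $Y=G^{-1}(\langle x,g_j\rangle)_{j=1}^3$. The vector $Y$ is Gaussian, with mean $\mu=A(h_1,h_2,h_3)$ and covariance $G^{-1}$. Define

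$$\varsigma(\tilde\beta)^2=(G^{-1})_{11}+2\tilde r(G^{-1})_{12}+\tilde r^2(G^{-1})_{22},\qquad\lambda=\frac{U(r-\tilde r)}{\varsigma(\tilde\beta)} .$$

A confidence set is called *unbiased* if it covers no false value with probability above $1-p$.

**Theorem 4.** *The following hold at every signal-to-noise ratio.*

*(a) If $\beta$ is the only unknown, then*

$$L(\theta)=\int_B\Phi\Big(z_p-|\tilde\beta-\beta|\,\big\|\partial_\beta H\big(\tfrac{\beta+\tilde\beta}{2}\big)\big\|\Big)d\tilde\beta .\tag{25}$$

*(b) If $A$ and $\alpha$ are also unknown, then the Fieller set [21]*

$$\mathcal C_F=\{\tilde\beta\in B:\ |Y_1+\tilde rY_2|\le z_{p/2}\,\varsigma(\tilde\beta)\}\tag{26}$$

*is unbiased and has coverage exactly $1-p$. At every $\theta$, it has the least expected length among valid unbiased sets, namely*

$$\int_B\big[\Phi(z_{p/2}-\lambda)-\Phi(-z_{p/2}-\lambda)\big]\,d\tilde\beta .$$

*Proof.* In (a), each $\tilde\beta$ is a simple hypothesis. Inverting the Neyman–Pearson tests against $H(\theta)$ gives a valid set that attains (3). Since $H$ is quadratic in $\beta$, we have $H(\tilde\beta)-H(\beta)=(\tilde\beta-\beta)\,\partial_\beta H((\beta+\tilde\beta)/2)$ exactly.

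In (b), $Z=(Y_1+\tilde rY_2)/\varsigma$ is normal with mean $\lambda$ and unit variance. This gives the coverage, the unbiasedness and the length.

For optimality we follow the standard argument for unbiased tests [22]. Fix an interior value $\tilde\beta\ne\beta_*$, and let $\chi$ indicate that a competing set excludes it. The function $\pi(\mu)=\mathrm E_\mu\chi$ is real analytic on $\mathbb R^3$. Near an interior point with rotation $\tilde\beta$, the admissible values of $\mu$ fill an open set. There $\pi\le p$ on the plane $\mu_1+\tilde r\mu_2=0$, and $\pi\ge p$ off it. Hence $\pi=p$ and $\nabla\pi=0$ on a piece of this plane, and by analyticity on all of it.

Let $\mu^0$ be the point of the plane nearest to the true $\mu$ in the waveform norm. Then $\mathrm E_{\mu^0}\chi=p$ and $\mathrm E_{\mu^0}\chi Z=0$. The indicator $\chi_F$ of $|Z|>z_{p/2}$ satisfies the same two equations. The likelihood ratio of $\mu$ to $\mu^0$ is $e^{\lambda Z-\lambda^2/2}$, which is convex in $Z$. Subtract from it the linear function that agrees with it at $\pm z_{p/2}$. The difference, multiplied by $\chi_F-\chi$, is nonnegative. Taking its expectation under $\mu^0$ gives $\mathrm E_\mu\chi_F\ge\mathrm E_\mu\chi$. Integration over $\tilde\beta$ completes the proof. $\square$

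Equation (25) is the exact counterpart, at finite signal-to-noise ratio, of the two-term expansion used in Ref. [6].

### 4.5 The fitting factor and two reference sources

**Proposition 5.** *For every noise spectrum, there is one waveform whose overlap with some admissible template of each $\beta\in B$ exceeds $0.975$.*

*Proof.* Put $V_r=rg_1-g_2+g_3/3$. By (11), $V_{r(\beta)}$ is proportional to an admissible template for every $\beta\in B$. The triangle inequality gives $\|V_r\|\ge(2/3-r)\|g_1\|$. For $0.228\le r\le0.395$, the angle between $V_r$ and $V_{0.32}$ is therefore acute, and its sine is at most

$$\frac{\|V_r-V_{0.32}\|}{\max(\|V_r\|,\|V_{0.32}\|)}\le\frac{|r-0.32|}{2/3-\min(r,0.32)}<0.22 .$$

Its cosine exceeds $0.975$. $\square$

Suppose that we know only that the true waveform has overlap at least $0.95$ with a template of its own $\beta$. Then every multiple of $V_{0.32}$ is compatible with every $\beta\in B$. At such a signal, a valid set has expected length at least $0.12(1-p)$, however loud the signal is. The $FF$ reported in Ref. [6] therefore cannot alone justify an error bar. One also needs information on the amplitude and direction of the waveform error.

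Finally, we evaluate the bounds for the two values of $\beta$ used in Ref. [6]. Take an optimally oriented source at 10 kpc, with $A=A_0$ and $\eta=0.2$ ms. Assume that $\sqrt{S_h}\ge\sqrt{S_0}=3\times10^{-24}\,\mathrm{Hz}^{-1/2}$ at all frequencies, a level close to the best O4 sensitivity. Parseval's identity gives $\|g_1\|^2\le2\sqrt\pi\,\eta/S_0$. With unknown amplitude, (13) then yields the following values.

| $\beta$ | $b(\beta)$ | $b^2/\lvert W\rvert$ | $\rho_b$ at most | $\sigma_\beta$ at least |
|---|---|---|---|---|
| 0.037 | 192.4 | 9.38 | 55.4 | 0.169 |
| 0.091 | 425.3 | 0.561 | 122.4 | 0.0045 |

The slowly rotating source lies almost on the fold. Its CRLB exceeds the whole range of $\beta$, so we use (3) instead.

Take $\alpha=130$, which gives $q=0.346$, and allow inclinations from $45^\circ$ to $90^\circ$, which gives $\kappa=2$. Since $b(0.08)/b(0.037)<2$, (11) shows that every $\tilde\beta\in[0.037,0.08]$ is admissible with the same $U$ and $q$. On the four successive intervals ending at $0.05$, $0.06$, $0.07$ and $0.08$, the difference $|\tilde r-r|$ is at most $0.0053$, $0.0151$, $0.0280$ and $0.0431$. With $d\le55.4\,|\tilde r-r|$ and $p=0.05$, we obtain

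$$L\ge0.013\,(0.91)+0.01\,(0.79+0.53+0.22)>0.027 .\tag{27}$$

For comparison, consider flat noise at the level $S_0$. There $G_{12}/G_{11}=e^{-25/16}$ and $G_{13}/G_{11}=e^{-25/4}$, and the single-parameter CRLB is $7.0\times10^{-4}$. It suggests a 95% interval of length $0.0027$. Once the inclination and $\alpha$ are unknown, every valid procedure needs about ten times this length or more.

## 5 Discussions and Conclusions

We have found the optimal error for $\beta$ in the three-Gaussian model, for any noise spectrum, signal strength, amplitude uncertainty and level of waveform error. The lower bounds apply to all methods, and the set (15) attains the optimal length up to constant factors. For loud signals we have explicit constants, and for known timing we have exact formulas.

The percent-level errors of earlier work come mainly from the overall amplitude of the signal. When that amplitude is uncertain, the measurement rests on the ratio of the first two peaks, which varies slowly and is not monotonic. Twins have identical likelihoods, so a Bayesian analysis can separate them only through its prior.

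These are theorems about the published fit (7), and we have run no simulations. The position of the fold depends on the constant terms of that fit, and we do not claim that numerical waveforms have exact twins. The loss of precision does not depend on those terms. If the constant terms of $a$ and $b$ are removed, then $W=-K_2\beta^2$ and the fold leaves $B$, but (13) still gives $\sigma_\beta\ge0.39/\rho_b$ throughout the range. With known amplitude, the flat-noise example above gives $0.039/\rho_b$.

The analysis also assumes Gaussian noise and a known network response. The constants in Theorem 2 come from a compactness argument and are not explicit. The ring-down is absent from the model, so our bounds do not conflict with the results of Refs. [10, 11], which use it.

Future work could add the ring-down to the analytical template and determine whether it separates the twins. It would also be useful to measure $\varepsilon$ on the numerical catalogs, with amplitude errors included, so that (15) can be applied to a detection.

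## Data availability

No data were generated. All numerical values follow from the formulas in the text.
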